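\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A circle bundle over the space of necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{necklace} consists of $n$ Euclidean circles threaded on a core circle.
Bellingeri and Bodin proved that the fundamental group of the space of necklaces
is the braid group of the annulus modulo the square of the full turn.
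We give a short proof of this theorem: rotating horizontal necklaces by unit
quaternions defines a circle bundle over the space of all necklaces, and its
fiber makes the full turn twice. In an independent section we also recover
their results on automorphisms of free groups.
\end{abstract}

\maketitle

\section{Introduction}

Loops of configurations of $n$ points in an annulus form, up to homotopy, the
\emph{circular braid group} $CB_n$. If the points are the vertices of a regular
polygon around the hole, then turning the polygon by one notch is a circular
braid $\zeta$, and $\zeta^n$ is the full turn.

In dimension $3$ one moves circles instead of points. Brendle and Hatcher
\cite{BH} studied configurations of unlinked Euclidean circles, and Goldsmith
\cite{Go} computed the motion groups of torus links. For the Hopf link, Damiani
and Kamada \cite{DK} obtained the quaternion group $Q_8$, and Boyd and Bregman
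\cite{BoBr} showed that the configuration space has the homotopy type of
$S^3/Q_8$.

This note deals with the \emph{necklace} $\mathcal{L}_n$, in which $n$ small
circles are threaded on a core circle. Bellingeri and Bodin
\cite[Theorem 2.3]{BB} proved that its configuration space satisfies
\[
\pi_1(\Conf\mathcal{L}_n)\cong CB_n/\langle\zeta^{2n}\rangle .
\]
The representation theory of this group developed in \cite{BKMR} starts from
their theorem. Their proof, the only one we know of, fibers
$\Conf\mathcal{L}_n$ over $S^2$ by the normal vector of the core. Most of the
work lies in computing the boundary map $\pi_2(S^2)\to CB_n$. For this they lift
a generator of $\pi_2(S^2)$ by means of a vector field with a single zero, and
they read the resulting braid on the phase portrait around that zero.

In our proof (Theorem \ref{th:main}) there is no boundary map to compute,
because $\Conf\mathcal{L}_n$ is the \emph{base} of the fibration. Every necklace
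is a horizontal necklace rotated by some unit quaternion, and the possible
quaternions form a circle. As $S^3$ is simply connected, the only new relation
comes from this circle. It reads $\zeta^{2n}=1$, since a quaternion of angle
$\theta$ rotates space by $2\theta$. No second homotopy group, vector field or
presentation of $CB_n$ is needed.

The construction itself is classical: it is the Borel construction for a circle
action, with $S^3$ in place of $S^\infty$. The closest use that we know is
Rossi's model \cite[Proposition 5.4]{Ro} for the classifying space of the braid
group modulo its center, by configurations in the fibers of the tautological
line bundle over $\mathbb{C}P^\infty$. The encoding of each small circle by a
point of an annulus is taken from \cite{BB}.

The whole proof is in Section \ref{sec:necklace}. Section \ref{sec:auto} is an
algebraic complement, not used in that proof, in which the other two principal
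results of \cite{BB} are deduced from Artin's theorem.

\section{Circular braids and necklaces}
\label{sec:necklace}

\subsection{The braid $\zeta$}

Let $(\qi,\qj,\qk)$ be the standard basis of $\Rr^3$ and let $R_\theta$ be the
rotation of angle $\theta$ about $\qk$. For $u\in S^2$ consider the annulus
\[
A_u=\bigl\{p\in\Rr^3 \mid p\perp u,\ \tfrac12<|p|<1\bigr\}.
\]
Let $\mathcal{CB}_n$ be the space of $n$-element subsets of $A_\qk$. We base it
at the vertex set $P_0$ of a regular $n$-gon centered at the origin, and we put
$CB_n=\pi_1(\mathcal{CB}_n,P_0)$. The braid $\zeta$ is the class of the loop
$R_\theta P_0$, $0\le\theta\le 2\pi/n$. Running through this loop $2n$ times
gives
\begin{equation}
\label{eq:turn}
\zeta^{2n}=\bigl[\,R_{2\theta}P_0,\ 0\le\theta\le 2\pi\,\bigr].
\end{equation}

\subsection{The space of necklaces}

As in \cite{BB}, a \emph{necklace} is a link $K_0\cup K_1\cup\dots\cup K_n$ of
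the following kind.
\begin{itemize}
\item The core $K_0$ is an oriented circle of radius $1$ centered at the origin.
It is determined by its positive unit normal $u\in S^2$.
\item The circles $K_1,\dots,K_n$ are distinct and unlabeled. Each $K_i$ has its
center $O_i$ on $K_0$, has radius $r_i\in(0,\frac12)$, and lies in the plane
spanned by $u$ and $O_i$. It is oriented so as to have linking number $+1$ with
$K_0$.
\end{itemize}

We record $K_i$ by the point $p_i=(1-r_i)O_i\in A_u$, from which we recover
$O_i=p_i/|p_i|$ and $r_i=1-|p_i|$. These formulas are continuous, so the
configuration space of necklaces is
\[
\Conf\mathcal{L}_n=\{(u,Q)\mid u\in S^2,\ Q\subset A_u,\ \#Q=n\}.
\]
The horizontal necklaces are the image of the inclusion
$\iota:\mathcal{CB}_n\to\Conf\mathcal{L}_n$, $\iota(P)=(\qk,P)$. The base point
is $(\qk,P_0)$.

\subsection{Unit quaternions}

Regard $\Rr^3$ as the space of imaginary quaternions. The group $S^3$ of unit
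quaternions acts on it by the linear isometries $q\cdot v=qvq^{-1}$. Let
$S^1\subset S^3$ be the circle of all
$e^{\theta\qk}=\cos\theta+\qk\sin\theta$. We need three familiar facts.

\begin{lemma}
\label{lem:quat}
\leavevmode
\begin{enumerate}[(a)]
\item The quaternion $e^{\theta\qk}$ acts as $R_{2\theta}$.
\item The stabilizer of $\qk$ is $S^1$.
\item The sphere $S^2$ is covered by open sets $U$ admitting a continuous map
$s:U\to S^3$ with $s(u)\cdot\qk=u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\qk$ anticommutes with $\qi$ and $\qj$, we have
$e^{\theta\qk}ve^{-\theta\qk}=e^{2\theta\qk}v=R_{2\theta}v$ for $v=\qi,\qj$, and
the quaternions commuting with $\qk$ are those of $\Rr+\Rr\qk$. This gives (a)
and (b). For (c), on $\{u\ne-\qk\}$ take $s(u)=(u+\qk)/|u+\qk|$, which works
because $(u+\qk)\qk=u\qk-1=u(u+\qk)$. On $\{u\ne\qk\}$ take $s(-u)\qi$, using
$\qi\qk\qi^{-1}=-\qk$.
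\end{proof}

\subsection{The fundamental group}

Recall that a fiber bundle $E\to X$ with path-connected fiber $F$ gives an exact
sequence
\begin{equation}
\label{eq:exact}
\pi_1(F)\longrightarrow\pi_1(E)\longrightarrow\pi_1(X)\longrightarrow 1
\end{equation}
(see \cite[Theorem 4.41 and Proposition 4.48]{Ha}).

\begin{theorem}[Bellingeri--Bodin]
\label{th:main}
For $n\ge2$, the homomorphism $\iota_*:CB_n\to\pi_1(\Conf\mathcal{L}_n)$ is
onto, and its kernel is the cyclic group generated by $\zeta^{2n}$. Hence
\[
\pi_1(\Conf\mathcal{L}_n)\cong CB_n/\langle\zeta^{2n}\rangle .
\]
\end{theorem}

\begin{proof}
Consider the map which rotates a horizontal necklace:
\[
\Pi:S^3\times\mathcal{CB}_n\longrightarrow\Conf\mathcal{L}_n,
\qquad \Pi(q,P)=(q\cdot\qk,\ q\cdot P).
\]
The preimages of $(u,Q)$ are the pairs $(q,q^{-1}\cdot Q)$ with $q\cdot\qk=u$.
For $u\in U$, by Lemma \ref{lem:quat}(b) and (c), this condition means that
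$q=s(u)z$ with $z\in S^1$. The coordinates $(q,P)$ and $(u,Q,z)$ are then
continuous functions of each other, so $\Pi$ is a fiber bundle with fiber $S^1$.

By Lemma \ref{lem:quat}(a), the fiber over the base point is traversed once by
the loop
\[
\bigl(e^{-\theta\qk},\ R_{2\theta}P_0\bigr),\qquad 0\le\theta\le2\pi .
\]
Since $S^3$ is simply connected, $\pi_1(S^3\times\mathcal{CB}_n)=CB_n$. Under
this identification the loop is $\zeta^{2n}$ by \eqref{eq:turn}, and
$\Pi_*=\iota_*$ because $\Pi(1,P)=\iota(P)$. Thus the exact sequence
\eqref{eq:exact} is
\[
\Zz\xrightarrow{\ 1\,\mapsto\,\zeta^{2n}\ }CB_n
\xrightarrow{\ \iota_*\ }\pi_1(\Conf\mathcal{L}_n)\longrightarrow1 .
\qedhere
\]
\end{proof}

Two remarks complete the statement.

\begin{remark}
As a kernel, $\langle\zeta^{2n}\rangle$ is normal. It is called the square of
the center in \cite{BB}, after the classical fact that $\zeta^n$ generates the
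center of $CB_n$. That fact was not used above; it is reproved in Theorem
\ref{th:auto}.
\end{remark}

\begin{remark}
\label{rk:higher}
The same bundle gives the higher homotopy groups. View the points of $A_\qk$ as
complex numbers. The winding number of the product of the $n$ points is a
homomorphism $\epsilon:CB_n\to\Zz$ with $\epsilon(\zeta)=1$, so the map
$\Zz\to CB_n$ above is injective. Since $\mathcal{CB}_n$ is aspherical
\cite{FN}, the long exact sequence of $\Pi$ yields
$\pi_m(\Conf\mathcal{L}_n)\cong\pi_m(S^3)$ for all $m\ge2$.
\end{remark}

\section{Automorphisms of free groups}
\label{sec:auto}

In this section indices are read modulo $n$, and braids are composed from right
to left, like maps. Let $\sigma_i$ be the half-twist of the vertices $i$ and
$i+1$ of $P_0$. By Kent and Peifer \cite{KP},
\[
CB_n=\tilde A_{n-1}\rtimes\langle\zeta\rangle,
\qquad \zeta\sigma_i\zeta^{-1}=\sigma_{i+1},
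\]
where the \emph{affine braid group} $\tilde A_{n-1}$ has generators
$\sigma_1,\dots,\sigma_n$ and relations
$\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ and
$\sigma_i\sigma_j=\sigma_j\sigma_i$ for $j\ne i\pm1$. (For $n=2$ the group
$\tilde A_1$ is free, and this is the usual presentation
$(\sigma_1t)^2=(t\sigma_1)^2$ of $CB_2$, with $\zeta=\sigma_1t$.) In particular
$\zeta^n$ is central. The winding number $\epsilon$ of Remark \ref{rk:higher}
vanishes on each $\sigma_i$, so $\tilde A_{n-1}=\Ker\epsilon$.

Let $F_n$ be the free group on $x_1,\dots,x_n$, put $\Delta=x_1\cdots x_n$, and
write $\ell(w)$ for the exponent sum of $w\in F_n$. The representation
$\rho:CB_n\to\Aut F_n$ studied in \cite{BB} is defined by
\[
\rho(\sigma_i):
\begin{cases}
x_i\mapsto x_ix_{i+1}x_i^{-1}\\
x_{i+1}\mapsto x_i\\
x_j\mapsto x_j\quad (j\ne i,i+1),
\end{cases}
\qquad
\rho(\zeta):x_j\mapsto x_{j+1}.
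\]
As $\rho(\zeta^n)=\id$, Theorem \ref{th:main} turns it into an action of
$\pi_1(\Conf\mathcal{L}_n)$. We call an automorphism \emph{conjugating} if it
permutes the conjugacy classes of $x_1,\dots,x_n$.

\begin{theorem}[Artin, see {\cite[Chapter 1]{Bi}}]
The automorphisms $\rho(\sigma_1),\dots,\rho(\sigma_{n-1})$ define an
isomorphism from the braid group $B_n$ onto the group of conjugating
automorphisms of $F_n$ that fix $\Delta$.
\end{theorem}

We may therefore identify $B_n$ with
$\langle\sigma_1,\dots,\sigma_{n-1}\rangle\subset CB_n$. The next lemma is a
form of the classical decomposition $CB_n=F_n\rtimes B_n$, which goes back to
Chow \cite{Ch} and is also used in \cite{BB}.

\begin{lemma}
\label{lem:y}
There is a homomorphism $y:F_n\to CB_n$ such that:
\begin{enumerate}[(a)]
\item $\rho(y(w))$ is the conjugation $v\mapsto wvw^{-1}$, and
$\epsilon(y(w))=-\ell(w)$;
\item $y(\Delta)\in\zeta^{-n}B_n$;
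\item $CB_n=y(F_n)\,B_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma=\sigma_1\cdots\sigma_{n-1}$ and send $x_j$ to
$y_j=\zeta^{j-1}\gamma\zeta^{-j}$. The definition of $\rho$ gives
$\rho(\gamma)(x_j)=x_1x_{j+1}x_1^{-1}$ for every $j$. So $\rho(y_1)$ is
conjugation by $x_1$, and $\rho(y_j)$ is conjugation by $x_j$. Together with
$\epsilon(y_j)=-1$ this proves (a). The product $y_1\cdots y_n$ telescopes to
$\gamma^n\zeta^{-n}$, which proves (b).

Since $y_1$ and $B_n$ generate $CB_n$, for (c) it suffices to show that $y(F_n)$
is normalized by the two generators $\zeta$ and $\sigma_1$ of $CB_n$.
Conjugation by $\zeta$ permutes the $y_j$. For $2\le i\le n-1$, the braid
identity $\gamma\sigma_{i-1}=\sigma_i\gamma$ says that $\sigma_i$ commutes with
$y_1$; shifting indices, $\sigma_1$ commutes with $y_3,\dots,y_n$. It also
commutes with $y_1\cdots y_n$, because the full twist $\gamma^n$ is central in
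$B_n$, and hence with $y_1y_2$. Finally
$\sigma_1y_2=\gamma\sigma_n\zeta^{-1}=y_1\sigma_1$. So conjugation by $\sigma_1$
sends $(y_1,y_2)$ to $(y_1y_2y_1^{-1},y_1)$ and fixes the other $y_j$.
\end{proof}

We can now recover Theorems 2.1, 4.3 and 5.4 of \cite{BB}. The argument for (ii)
is the one given there. The arguments for (i) and (iii) avoid two facts quoted
there: that a braid acting as an inner automorphism is central, and that
$\tilde A_{n-1}$ has trivial center.

\begin{theorem}
\label{th:auto}
Let $n\ge2$.
\begin{enumerate}[(i)]
\item The kernel of $\rho$ and the center of $CB_n$ are both equal to
$\langle\zeta^n\rangle$.
\item An automorphism $\phi$ of $F_n$ is induced by an element of
$\pi_1(\Conf\mathcal{L}_n)$ if and only if it is conjugating and
$\phi(\Delta)=w\Delta w^{-1}$ for some $w\in F_n$.
\item The restriction of $\rho$ to $\tilde A_{n-1}$ is faithful. Its image
consists of the automorphisms in (ii) for which $w$ can be chosen with
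$\ell(w)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $g\in CB_n$ as $y(w)\beta$ with $\beta\in B_n$. Then $\rho(g)$ is
conjugating, and
\begin{equation}
\label{eq:g}
\rho(g)(\Delta)=w\Delta w^{-1},\qquad \epsilon(g)=-\ell(w).
\end{equation}

(i) If $\rho(g)=\id$, then $w$ commutes with $\Delta$. As $\Delta$ belongs to a
basis of $F_n$, we get $w=\Delta^m$ for some $m$, so $\zeta^{nm}g\in B_n$ by
Lemma \ref{lem:y}(b). This braid acts trivially, and Artin's theorem gives
$g=\zeta^{-nm}$. Hence $\Ker\rho=\langle\zeta^n\rangle$, a central subgroup.
Conversely, if $g$ is central, then $\rho(g)$ commutes with all inner
automorphisms by Lemma \ref{lem:y}(a). Since $F_n$ has trivial center,
$\rho(g)=\id$.

(ii) Necessity follows from \eqref{eq:g}. Conversely, given $\phi$ and $w$, the
automorphism $\rho(y(w))^{-1}\phi$ is conjugating and fixes $\Delta$. By Artin's
theorem, $\phi=\rho(y(w)\beta)$ for some $\beta\in B_n$.

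(iii) Since $\epsilon(\zeta^n)=n$, the subgroup $\tilde A_{n-1}=\Ker\epsilon$
meets $\Ker\rho$ trivially. Its image is given by \eqref{eq:g} and the proof of
(ii).
\end{proof}

\end{document}
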